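\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1in]{geometry}
\usepackage{natbib}

\newtheorem{theorem}{Theorem}
\newtheorem{corollary}{Corollary}
\newtheorem{assumption}{Assumption}
\newtheorem{lemma}{Lemma}

\newcommand{\E}{\mathbb{E}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\bz}{\mathbf{z}}
\newcommand{\bw}{\mathbf{w}}
\newcommand{\by}{\mathbf{y}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\Fb}{\overline{F}}

\title{\bf Exact Rate Conditions for Latent Model\\ Extreme Value Index Estimation}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
The extreme value index of a latent independent component can be estimated by unmixing the data and applying the Hill or the moment estimator to the recovered series. The known conditions under which the unmixing has no asymptotic effect require the recovery errors to be uniformly small. We replace them by much weaker conditions, valid for serially dependent data and for every real index. For independent observations we find necessary and sufficient conditions on the unmixing rate, apart from a few coincidences among the tail indices. We also show that, for a heavy tailed component of independent observations, an adjustment of the unmixing vector removes all restrictions on how heavy the other components may be.
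\end{abstract}

\section{Introduction}\label{sec:intro}

Consider observations $\mathbf{x}_i=f(\bz_i)$, $i=1,\ldots,n$, generated by latent $p$-vectors $\bz_i$ with independent components. To measure the risk carried by a component, \citet{virta} proposed to recover the latent vectors first and then to apply a univariate extreme value index estimator to the absolute values of the recovered series. The first step is described by
\begin{equation}\label{eq:model}
\hat{\bz}_i=\bz_i+\hat{\mathbf{H}}\bz_i+\hat{\mathbf{r}},\qquad
\hat{\mathbf{H}}=O_p(c_n^{-1}),\quad \hat{\mathbf{r}}=O_p(c_n^{-1}),
\end{equation}
where $c_n\to\infty$, and where $\hat{\mathbf{H}}$ and $\hat{\mathbf{r}}$ may depend on the data in any way.

Let $k_n$ be the number of tail observations used in the second step, and let $g_n$ be the order of the largest latent value. \citet{virta} proved that the Hill estimator keeps its probability limit if $g_n=o(c_n)$, and its limiting distribution if
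\begin{equation}\label{eq:old}
\sqrt{k_n}\,g_n=o(c_n).
\end{equation}
They proved the same for the moment estimator under one further condition, and asked whether the conditions can be weakened.

Later work has refined the underlying bound on the largest error. For independent heavy tailed data, \citet{pere23} showed that this error only needs to be small relative to the threshold, and \citet{pere25} treated the moment estimator for all real indices. A uniform condition also underlies the residual-based theory of \citet{girard}. In a different setting, \citet{morozov} gave conditions under which a single extreme or intermediate order statistic of noisy data keeps its limit. These are sharp when the dependence between signal and noise is unrestricted.

In \eqref{eq:model}, however, the largest error is the wrong quantity to control. The estimators average logarithms, so they tolerate a number of gross errors. Moreover, by independence, the large values of the other components seldom occur at observations that lie near the threshold. We use these two facts to determine what is actually needed. For instance, for a heavy tailed component and $c_n=\sqrt n$, the requirement is that the errors exceed the threshold at only $o(\sqrt{k_n})$ observations, in expectation.

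\subsection{Scope and structure of the paper}

We prove three results. Theorem~\ref{thm:dep} gives sufficient conditions under serial dependence. Theorem~\ref{thm:iid} gives necessary and sufficient conditions for independent observations. Theorem~\ref{thm:adj} shows that, for a heavy tailed component, the condition on the other components disappears after an adjustment of the first step.

Unlike \citet{virta}, we assume identical marginal distributions and some regularity of the tail under study. These assumptions hold in the standard settings in which the two estimators are asymptotically normal. Necessity refers to the statement they considered, namely one that covers \emph{every} first step satisfying \eqref{eq:model}. A particular unmixing method may do better.

Section~\ref{sec:prelim} fixes the notation, Section~\ref{sec:main} states the results, and Section~\ref{sec:examples} compares them with the earlier conditions. Section~\ref{sec:conc} lists the cases left open. The proofs are in the appendix.

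\section{Preliminaries on extreme value theory}\label{sec:prelim}

The facts in this section can be found in \citet{dehaan}. For Potter's bounds and Karamata's theorem, see \citet{bgt}.

Let $k=k_n\to\infty$ and $m=n/k\to\infty$. For a sample $\by$ with order statistics $\by_{(1,n)}\le\dots\le\by_{(n,n)}$, put
\[
M^{(j)}=\frac1k\sum_{i=0}^{k-1}\Big(\log\frac{\by_{(n-i,n)}}{\by_{(n-k,n)}}\Big)^j .
\]
The estimator of \citet{hill} and the moment estimator of \citet{dekkers} are
\[
\hat\gamma_H(\by)=M^{(1)},\qquad
\hat\gamma_M(\by)=M^{(1)}+1-\frac12\Big(1-\frac{(M^{(1)})^2}{M^{(2)}}\Big)^{-1}.
\]
Both are scale invariant.

Let $z$ be a random variable, let $\Fb(t)=\PP(|z|>t)$ for $t\in\mathbb{R}$, and let $U=(1/\Fb)^{\leftarrow}$. Then $|z|$ is in the domain of attraction with extreme value index $\gamma$ if, for some positive function $a(\cdot)$,
\[
\frac{U(tx)-U(t)}{a(t)}\to\frac{x^\gamma-1}{\gamma},\qquad x>0,\quad t\to\infty .
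\]
For $\gamma>0$ we always take $a(t)=\gamma U(t)$. Write $\gamma_+=\max(\gamma,0)$ and $\gamma_-=\min(\gamma,0)$. The ratio $a(t)/U(t)$ tends to $\gamma_+$ and is regularly varying with index $\gamma_-$. We abbreviate
\[
u=U(m),\qquad a=a(m),\qquad q=a/u,\qquad \xi(y)=q^{-1}\log(|y|/u),\qquad X=\xi(z).
\]
Locally uniformly in $x\in\mathbb{R}$,
\[
S_n(x):=m\PP(X>x)\to S(x):=(1+\gamma_-x)_+^{-1/\gamma_-},
\]
where $S(x)=e^{-x}$ if $\gamma\ge0$. By Potter's bounds, the integrals $\int_x^\infty |y|^jS_n(y)\,dy$, $j\ge0$, converge to those of $S$. In particular, $m\E X_+^j\to\mu_j$ for $j=1,2$, where
\[
\mu_0=1,\qquad \mu_1=\frac1{1-\gamma_-},\qquad \mu_2=\frac2{(1-\gamma_-)(1-2\gamma_-)} .
\]

\section{Extreme value index estimation for latent variables}\label{sec:main}

Throughout, $p\ge2$ and the vectors $\bz_i$ are identically distributed with independent, non-degenerate components. We study the first component and write
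\[
z_i=z_{i1},\qquad \bw_i=(1,z_{i2},\ldots,z_{ip})^\top,\qquad V_i=\|\bw_i\|_1,\qquad X_i=\xi(z_i).
\]
Generic copies are denoted by $z$, $\bw=(1,w_2,\ldots,w_p)^\top$ and $V$. The samples $(|z_{i1}|)_{i\le n}$ and $(|\hat z_{i1}|)_{i\le n}$ are denoted by $|\bz^1|$ and $|\hat\bz^1|$, and $c=c_n$.

Let $v=v_n$ satisfy either $v\equiv1$, or $v\to\infty$ and $v\le\sqrt k$. We call the first step \emph{negligible} for an estimator $\hat\gamma$ if
\[
v\{\hat\gamma(|\hat\bz^1|)-\hat\gamma(|\bz^1|)\}\to_p0
\]
for every $(\hat{\mathbf{H}},\hat{\mathbf{r}})$ satisfying \eqref{eq:model}. With $v=1$ this transfers consistency, and with $v=\sqrt k$ it transfers the limiting normal distribution.

\begin{assumption}\label{as:marg}
The variable $|z|$ is in the domain of attraction with index $\gamma\in\mathbb{R}$, and $v\{S_n(x_n)-S(x_n)\}\to0$ whenever $x_n\to0$.
\end{assumption}

\begin{assumption}\label{as:dep}
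Let $N(x)=k^{-1}\#\{i\le n:X_i>x\}$ and $W_n=v(N-S)$. Then $N(x)\to_pS(x)$ for each $x$, $W_n(0)=O_p(1)$, and $W_n(x_n)-W_n(0)\to_p0$ whenever $x_n\to0$.
\end{assumption}

For $v=1$, only the first requirement of each assumption is a restriction. For $v=\sqrt k$, Assumption~\ref{as:marg} follows by inversion from the usual second order condition and bias restriction. Given Assumption~\ref{as:marg}, Chebyshev's inequality yields Assumption~\ref{as:dep} for independent observations, and also for series with summable $\rho$-mixing coefficients. It holds as well whenever the tail empirical process converges weakly at the rate $\sqrt k$ to a continuous limit; see \citet{drees} and \citet{rootzen} for $\beta$-mixing series.

The effect of an error of size $y\ge0$ is measured by the non-decreasing functions
\[
D(y)=\frac1q\log\Big(1+\frac yu\Big),\qquad
\Delta_j(y)=n\Fb(u-y)\min\Big\{1,\frac vkD(y)^j\Big\},\quad j=1,2 .
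\]
Here $n\Fb(u-y)$ counts the observations that can lie above the threshold after such an error. The other factor bounds the influence of each of them.

\begin{theorem}\label{thm:dep}
Let Assumptions~\ref{as:marg} and~\ref{as:dep} hold, and consider the condition
\begin{equation}\label{eq:C}
\E\Delta_j(MV/c)\to0\quad\text{for every }M>0 .
\end{equation}
\begin{itemize}
\item[i)] If \eqref{eq:C} holds for $j=1$, the first step is negligible for $\hat\gamma_H$.
\item[ii)] If \eqref{eq:C} holds for $j=1,2$, the first step is negligible for $\hat\gamma_M$.
\end{itemize}
\end{theorem}

The serial dependence of the other components is arbitrary here. With $\eta_0=1/(4+4\gamma_+)$, we have for large $n$
\begin{equation}\label{eq:crude}
\Delta_j(y)\le Cvy/a\quad(y\le\eta_0a),\qquad \Delta_j(y)\le n\quad(y\ge0).
\end{equation}
Hence, for independent observations, \eqref{eq:C} follows from the uniform condition
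\begin{equation}\label{eq:unif}
v\max_{i\le n}V_i=o_p(ca).
\end{equation}
This is the condition obtained from the error bounds of \citet{pere23,pere25} once the scale error has been removed. Markov's inequality and \eqref{eq:crude} also give $\E\Delta_j(MV/c)=O\{v/(ca)+n/(ca)^2\}$ when $\E V^2<\infty$. This proves the following.

\begin{corollary}\label{cor:var}
Let Assumptions~\ref{as:marg} and~\ref{as:dep} hold with $\gamma>0$. If $c=\sqrt n$ and the other components have finite variances, then the first step is negligible for both estimators, with no further restriction on $k$.
\end{corollary}

For the exact conditions we need one more assumption.

\begin{assumption}\label{as:iid}
The vectors $\bz_i$ are independent, and the following hold.
\begin{itemize}
\item[a)] $v=O(m^r)$ for some $r$. If $\gamma\le0$, then $vq=O(1)$.
\item[b)] If $\gamma\ge0$, each $|w_\ell|$, $\ell\ge2$, is in a domain of attraction, with index $\gamma_\ell$. We put $\gamma_*=\max(0,\gamma_2,\ldots,\gamma_p)$.
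\item[c)] If $\gamma\ne0$, there are constants $\pi_\pm$ such that $\PP(\pm z>t)=\{\pi_\pm+o(1/v)\}\Fb(t)$ uniformly in $t\ge ue^{-q}$.
\end{itemize}
\end{assumption}

Part a) is implied by the usual bias restrictions. Part c) holds, for example, if $z$ is symmetric or if one of its tails ends before the other. We set $\kappa=2$ if $\pi_+=\pi_-$, and $\kappa=1$ otherwise.

\begin{theorem}\label{thm:iid}
Let Assumptions~\ref{as:marg} and~\ref{as:iid} hold.
\begin{itemize}
\item[i)] Let $\gamma>0$. The first step is negligible for both estimators if
\begin{equation}\label{eq:pos}
n\PP(V>cu)=o(k/v)\qquad\text{and}\qquad v=o\big((cu)^\kappa\big).
\end{equation}
If $\gamma_*\ne\gamma$, then \eqref{eq:pos} is also necessary for $\hat\gamma_H$. It is then necessary for $\hat\gamma_M$ too, provided that $\kappa=1$, or $v=o(cu)$, or both $\gamma\ne1/2$ and $\gamma_*\ne\gamma-\gamma^2$.
\item[ii)] Let $\gamma=0<\gamma_*$. The first step is negligible for $\hat\gamma_M$ if and only if
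\begin{equation}\label{eq:zero}
n\PP(V>cu)=o\big(\max\{1,kq^2/v\}\big).
\end{equation}
\item[iii)] Let $\gamma<0$. Whatever the distributions of the other components, the first step is negligible for $\hat\gamma_M$ if and only if
\begin{equation}\label{eq:neg}
\E\Delta_2(V/c)\to0 .
\end{equation}
\end{itemize}
\end{theorem}

If $\gamma>0$ and $v=o(cu)$, as is automatic for $c=\sqrt n$, only the first half of \eqref{eq:pos} matters, and the proof does not use Assumption~\ref{as:iid}c).

When a necessary condition fails, the limit itself is lost for some first step. For $v=1$ this is clear, since the estimator based on $|\bz^1|$ is consistent. For $v\to\infty$ the proofs produce a scaled difference that, along a subsequence, has a fixed sign up to $o_p(1)$ and does not tend to zero. Adding such a term to a weakly convergent sequence cannot preserve its limit, as one sees by taking the expectation of $\arctan$.

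The first half of \eqref{eq:pos} is a limitation of the plug-in procedure, and it can be removed. Leakage from a heavy component raises the sample threshold, so we look near the estimated unmixing vector for the direction with the lowest threshold. For $\lambda\in\mathbb{R}^{p-1}$ put
\[
y_i(\lambda)=\hat z_{i1}+\lambda^\top(\hat z_{i2},\ldots,\hat z_{ip})^\top ,
\]
and let $\hat\lambda$ be a measurable minimizer of $|\by(\lambda)|_{(n-k,n)}$ over $\|\lambda\|_\infty\le1/v$.

\begin{theorem}\label{thm:adj}
Let Assumption~\ref{as:marg} hold with $\gamma>0$, and let Assumption~\ref{as:iid} hold, except possibly for part c). If $v\to\infty$ and $v=o(c)$, then
\[
v\{\hat\gamma(|\by(\hat\lambda)|)-\hat\gamma(|\bz^1|)\}\to_p0
\]
for $\hat\gamma=\hat\gamma_H$ and $\hat\gamma=\hat\gamma_M$, whatever the indices $\gamma_2,\ldots,\gamma_p$.
\end{theorem}

With $v=\sqrt k$ the adjustment has no new tuning parameter, and $v=o(c)$ holds for every $\sqrt n$-consistent first step.

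\section{Example models}\label{sec:examples}

\subsection{Independent component model}

Let $\mathbf{x}_i=\boldsymbol{\Omega}\bz_i+\boldsymbol{\mu}$ be independent, and let the unmixing matrix and the location be estimated at the rate $c=\sqrt n$. Take $k\asymp n^\alpha$. Suppose first that $U(t)\asymp t^\gamma$ and $\PP(V>t)\asymp t^{-1/\gamma_*}$, with distinct $\gamma,\gamma_*>0$. The conditions then read as follows.
\begin{center}
\renewcommand{\arraystretch}{1.6}
\begin{tabular}{lcc}
\hline
 & consistency & limiting distribution\\
\hline
\citet{virta} & $\max(\gamma,\gamma_*)<\frac12$ & $\max(\gamma,\gamma_*)<\frac{1-\alpha}2$\\
condition \eqref{eq:unif} & $\gamma_*<\frac12+\gamma(1-\alpha)$ & $\gamma_*<(\frac12+\gamma)(1-\alpha)$\\
Theorem~\ref{thm:iid} (exact) & $\gamma_*<\gamma+\frac1{2(1-\alpha)}$ & $\gamma_*<\frac{1+2\gamma(1-\alpha)}{2-\alpha}$\\
\hline
\end{tabular}
\end{center}
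For $\gamma=1/5$ and $\alpha=1/2$, the bounds on $\gamma_*$ in the last column are $0.25$, $0.35$ and $0.8$. The adjusted procedure needs no bound. For $\gamma<1/2$ the exact bound increases with $\alpha$. Thus using more tail observations protects against the first step, although the earlier conditions suggest the opposite.

The case $\gamma_*=\gamma<1$ is also settled at this rate. If $0<\gamma<1$, then $n\PP(V>cu)\le kn^{-1/(2\gamma)+o(1)}$, so \eqref{eq:pos} holds. If $\gamma_*=\gamma=0$, then \eqref{eq:C} follows from \eqref{eq:crude}, because $V$ has all moments and $a=m^{o(1)}$.

Suppose next that $\gamma<0$, that $a\asymp m^\gamma$, and that $V$ has all moments. By \eqref{eq:dbl} below, \eqref{eq:neg} reduces to $v=o((ca)^2)$. For $v=\sqrt k$ this is $k^{1/4}=o(ca)$, whereas \eqref{eq:unif} requires at least $k^{1/2}=o(ca)$. The latter fails for every $k$ when $\gamma\le-1/2$. For such $\gamma$, the exact condition and Assumption~\ref{as:iid}a) hold together precisely when
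\[
\frac{4|\gamma|-2}{4|\gamma|-1}<\alpha\le\frac{2|\gamma|}{1+2|\gamma|}.
\]
This range is non-empty if and only if $\gamma>-1$.

\subsection{Second order source separation model}

Now let the latent components be independent stationary series. Long memory may make $c$ smaller than $\sqrt n$, but Theorem~\ref{thm:dep} restricts the dependence only in the component under study. Let Assumptions~\ref{as:marg} and~\ref{as:dep} hold with $\gamma>0$. Two consequences follow from \eqref{eq:heavy} and Lemma~\ref{lem:rv} below.

First, if $\PP(V>t)=O(\Fb(t))$, then \eqref{eq:C} holds with $v=1$ for every $c\to\infty$. Hence the index of the heaviest component is estimated consistently after any consistent first step.

Second, for the power tails considered above and $c=n^\beta$, the limiting distributions are preserved when
\[
\beta+\gamma(1-\alpha)>\max\{\alpha/2,\ \gamma_*(1-\alpha/2)\}.
\]
In comparison, \eqref{eq:old} with $g_n=n^{\max(\gamma,\gamma_*)}$ requires $\beta>\alpha/2+\max(\gamma,\gamma_*)$.

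\section{Conclusion}\label{sec:conc}

The conditions of \citet{virta} can be weakened considerably, and Theorem~\ref{thm:iid} shows how far. Some cases remain open. We have not proved necessity when $\gamma_*=\gamma$, or at the two coincidences for the moment estimator, because the leading term of the error vanishes there. At the rate $c=\sqrt n$ this leaves only $\gamma_*=\gamma\ge1$ undecided, and the adjusted procedure covers that case as well. We do not know whether Theorem~\ref{thm:adj} has analogues for dependent data or for $\gamma\le0$.

\appendix

\section{Proofs}

Inequalities are meant for large $n$, and $C$ is a positive constant that may change from line to line. If a quantity tends to zero for each fixed value of a parameter, it still does so when the parameter moves \emph{slowly} enough with $n$. We use this diagonal argument several times.

\emph{We may assume that $v\to\infty$.} If $v\equiv1$, all assumptions and sufficient conditions remain valid for a slowly increasing $v'$, and we may take $v'=o(cu)$. Conversely, negligibility with $v\equiv1$ implies that the difference of the estimators tends to zero in probability uniformly over deterministic $(\hat{\mathbf{H}},\hat{\mathbf{r}})$ of norm at most $M/c$, for each $M$. For deterministic first steps it is therefore $o_p(1/v')$ if $v'$ increases slowly. The necessity proofs use only deterministic first steps, and the conditions for $v'$ imply those for $v\equiv1$.

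We also use the following fact. For identically distributed $Y_i=Y_{ni}\ge0$,
\begin{equation}\label{eq:sum}
n\E\min(1,Y_1)\to0\quad\Longrightarrow\quad\sum_{i\le n}Y_i\to_p0 .
\end{equation}
For independent $Y_i$ the converse holds too, since $\E\exp(-\sum Y_i)\le\exp\{-\frac n2\E\min(1,Y_1)\}$.

\subsection{Auxiliary lemmas}

Let $f_0(y)=\one\{y>x/v\}$, $f_1(y)=y_+$ and $f_2(y)=y_+^2$. Statements about $f_0$ are made for each fixed $x\in\mathbb{R}$. For a perturbed sample $\hat\by$, put $\hat X_i=\xi(\hat y_i)$ and
\[
d_j=\frac1k\sum_{i=1}^n\{f_j(\hat X_i)-f_j(X_i)\},\qquad j=0,1,2 .
\]
The first lemma reduces the problem to these sums. Replacing the random threshold by deterministic ones is a known device; see \citet{hsing} and \citet{daouia}.

\begin{lemma}\label{lem:lin}
Let Assumptions~\ref{as:marg} and~\ref{as:dep} hold. Suppose that $d_j=\delta_j+\omega_j+o_p(1/v)$, where $\delta_j=O_p(1/v)$, $\delta_0$ does not depend on $x$, $\omega_0=0$, $\omega_1,\omega_2\ge0$ and $\omega_1^2\le o_p(1/v)\,\omega_2$. Put
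\[
L_H=\gamma_+(\delta_1-\delta_0),\qquad L_M=L_H+B(\delta_0-2\delta_1/\mu_1+\delta_2/\mu_2).
\]
The following hold with a constant $B=B(\gamma)>0$, which equals $1$ for $\gamma\ge0$.
\begin{itemize}
\item[i)] If $\omega_1=\omega_2=0$, then
\[
\hat\gamma_H(|\hat\by|)-\hat\gamma_H(|\bz^1|)=L_H+o_p(1/v),\qquad
\hat\gamma_M(|\hat\by|)-\hat\gamma_M(|\bz^1|)=L_M+o_p(1/v).
\]
The first relation needs no hypothesis on $d_2$.
\item[ii)] In general, $\hat\gamma_M(|\hat\by|)-\hat\gamma_M(|\bz^1|)\ge L_M+C^{-1}\min(\omega_2,1)-o_p(1/v)$.
\end{itemize}
\end{lemma}

\begin{proof}
Let $T$ be the $(k+1)$th largest $X_i$. For $j=1,2$ let
\[
I_j=\frac1k\sum_i(X_i)_+^j,\qquad Q_j=\frac1k\sum_i(X_i-T)_+^j=q^{-j}M^{(j)} .
\]
Hats denote the same quantities for $\hat\by$. We have $I_j=j\int_0^\infty y^{j-1}N(y)\,dy\to_p\mu_j$, because $N\to_pS$ locally uniformly and the integral over large $y$ has small mean.

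Since $S'(0)=-1$, Assumption~\ref{as:dep} gives
\begin{equation}\label{eq:N}
v\{N(x/v)-1\}=W_n(0)-x+o_p(1).
\end{equation}
The same holds for $\hat N$ with $W_n(0)+v\delta_0$ in place of $W_n(0)$. By monotonicity both relations are uniform over bounded $x$. As $T\le y$ is equivalent to $N(y)\le1$, we get $vT=W_n(0)+o_p(1)$ and $\hat T-T=\delta_0+o_p(1/v)$.

Now $Q_1=I_1-\int_0^TN$ and $Q_2=I_2-2\int_0^T\big(\int_y^\infty N\big)\,dy$, and likewise with hats. Put $Q_1'=Q_1+\delta_1-\delta_0$ and $Q_2'=Q_2+\delta_2-2\mu_1\delta_0$. Then
\[
\hat Q_1=Q_1'+\omega_1+o_p(1/v),\qquad
\hat Q_2=Q_2'+\omega_2+O_p(\omega_1/v)+o_p(1/v).
\]
The estimators are $qQ_1$ and $qQ_1+\chi(Q_2/Q_1^2)$, where $\chi(y)=\frac12-\frac1{2(y-1)}$ is increasing on $(1,\infty)$. Part i) follows by differentiation, using $2/\mu_1-2\mu_1/\mu_2=1$. The constant is $B=y\chi'(y)$ at $y=\mu_2/\mu_1^2$.

For ii), both $\omega_1$ and $\omega_1^2$ are $o_p(1)(\omega_2+1/v)$. Hence
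\[
\frac{\hat Q_2}{\hat Q_1^2}-\frac{Q_2'}{(Q_1')^2}
=\frac{\omega_2+o_p(1)(\omega_2+1/v)}{\hat Q_1^2}
\ge C^{-1}\min(\omega_2,1)-o_p(1/v),
\]
since $\mu_1^2/2\le\hat Q_1^2\le2\mu_1^2+\omega_2$ with probability tending to one. The claim follows because $\omega_1\ge0$ and $\chi$ is increasing with positive derivative.
\end{proof}

An \emph{error bound} is a non-negative function $\varepsilon$ of $\bw$, which may depend on $n$. We write $\varepsilon_i=\varepsilon(\bw_i)$. The next lemma allows arbitrary errors within the bound.

\begin{lemma}\label{lem:bracket}
Let Assumption~\ref{as:marg} hold, and let $|\hat y_i-z_i|\le\varepsilon_i$ for all $i$. If $\E\Delta_1(2\varepsilon)\to0$, then $d_0$ and $d_1$ are $o_p(1/v)$. If also $\E\Delta_2(2\varepsilon)\to0$, then so is $d_2$.
\end{lemma}

\begin{proof}
Put $D_i=D(\varepsilon_i)\one\{|z_i|>u-\varepsilon_i\}$. Then
\[
|f_1(\hat X_i)-f_1(X_i)|\le D_i,\qquad
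|f_2(\hat X_i)-f_2(X_i)|\le D_i^2+2D(\varepsilon_i)(X_i)_+ .
\]
By independence of the components, $n\E\min(1,vD_i^j/k)=\E\Delta_j(\varepsilon)$. Moreover, since $n\Fb(u-\varepsilon)\ge k/2$,
\[
n\E\min\Big\{1,\frac vkD(\varepsilon)X_+\Big\}
\le n\E[1+X;X>0]\ \E\min\Big\{1,\frac vkD(\varepsilon)\Big\}\le C\E\Delta_1(\varepsilon).
\]
Thus \eqref{eq:sum} proves the claims for $j=1,2$.

For $j=0$ let $t=ue^{qx/v}$. Index $i$ contributes only if $\big||z_i|-t\big|\le\varepsilon_i$. Uniformly in $0\le y\le\eta_0a$,
\begin{equation}\label{eq:window}
m\PP\big(\big||z|-t\big|\le y\big)\le Cy/a+o(1/v).
\end{equation}
Indeed, it suffices to check this along sequences for which $y/a$ converges. If the limit is zero, use Assumption~\ref{as:marg}, and otherwise use $S_n\to S$. In this range, $vy/a\le C\Delta_1(y)$. For $y>\eta_0a$ we have $t-y>u-2y$ and $D(2y)\ge1/C$, so
\[
mv\PP(|z|\ge t-y)\le mv\Fb(u-2y)\le C\Delta_1(2y).
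\]
Conditioning on $\varepsilon$ gives $v\E|d_0|\le C\E\Delta_1(2\varepsilon)+o(1)$.
\end{proof}

For $\gamma>0$ we have $q=\gamma$ and $n\Fb(u/2)\le Ck$. Therefore
\begin{equation}\label{eq:heavy}
\Delta_j(y)\le Cv\min(1,y/u)+Cmv\log^2(3+y/u)\one\{y>u/2\}.
\end{equation}
The following lemma bounds the expectations of these terms.

\begin{lemma}\label{lem:rv}
Let $v$ be bounded by a power of $m$. Let $w\ge0$ either have a regularly varying tail of negative index, or have all moments finite. Fix $\eta,r>0$ and $\kappa\in\{1,2\}$. Then, uniformly in $s\ge1$,
\begin{itemize}
\item[i)] $\E\min(1,w/s)^\kappa\le C\{s^{-\kappa}+(mv)^{-1}+\sqrt m\,\PP(w>s)\}$;
\item[ii)] $\E[\log^2(3+w/s);w>\eta s]$ is at most $C\PP(w>s)$ in the first case and at most $Cs^{-r}$ in the second.
\end{itemize}
\end{lemma}

\begin{proof}
Part ii) follows from Potter's bounds in the first case and from Markov's inequality in the second. In i), replacing $w$ by $w^\kappa$, we may take $\kappa=1$. The claim is clear if $\E w<\infty$. Otherwise, for any $\epsilon>0$, Potter's bounds give $\PP(w>sy)\le Cy^{-1-\epsilon}\PP(w>s)$ for $1/s\le y\le1$. With $y_0=\max\{1/s,1/(mv)\}$,
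\[
\E\min(1,w/s)=\int_0^1\PP(w>sy)\,dy\le y_0+C(mv)^\epsilon\PP(w>s).
\]
For small $\epsilon$ we have $(mv)^\epsilon\le C\sqrt m$.
\end{proof}

Under Assumption~\ref{as:iid}b), the lemma applies to each $|w_\ell|$ and to $V$. Indeed, if $\gamma_*=0$, then $V$ has all moments. If $\gamma_*>0$, then by independence $\PP(V>t)\sim\sum_{\ell:\gamma_\ell=\gamma_*}\PP(|w_\ell|>t)$, which is regularly varying with index $-1/\gamma_*$.

The last two lemmas capture the cancellation among small errors. Given an error bound, let
\[
\Theta=\{\theta\in\mathbb{R}^p:|\theta^\top\bw|\le\varepsilon(\bw)\text{ for all values of }\bw\}.
\]
We call an index \emph{small} if $\varepsilon_i$ is at most a specified level, and \emph{large} otherwise. Accordingly $d_j=d_j^s+d_j^l$. We write $\E^s$ and $\E^l$ for expectations restricted to the two events.

\begin{lemma}\label{lem:fluct}
Let the $\bz_i$ be independent, let Assumption~\ref{as:marg} hold, and let $\varepsilon/a\to_p0$ and $b_n\to0$. Let small mean $\varepsilon_i\le Ka$, where $K=K_n$ is bounded and $K\gamma_+\le1/4$. Then, for $\hat X_i=\xi(z_i+\theta^\top\bw_i)-b$,
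\[
\sup_{\theta\in\Theta,\ |b|\le b_n}|d_j^s-\E d_j^s|=o_p(k^{-1/2}).
\]
\end{lemma}

\begin{proof}
The term $f_j(\hat X_i)$ is a fixed monotone function of the absolute value of a linear form in $(z_i,\bw_i)$. Subtracting a fixed function and multiplying by a fixed indicator preserve the VC-subgraph property. So the summands of $kd_j^s$ form a VC-subgraph class whose index is bounded in terms of $p$. If $G$ is an envelope of such a class, the expected supremum of the centered sum is at most $C(n\E G^2)^{1/2}$ \citep[Section~2.6 and Theorem~2.14.1]{vdvw}. Take
\[
G=\big\{f_j(\xi(|z|+\varepsilon)+b_n)-f_j(\xi((|z|-\varepsilon)_+)-b_n)\big\}\one\{\varepsilon\le Ka\}.
\]
It vanishes unless $X>-C$. When it does not vanish, both arguments of $f_j$ are within $C\varepsilon/a+b_n$ of $X$. Thus $m\E(G^2\mid\varepsilon)\le C\min(1,\varepsilon/a)+o(1)$, and so $n\E G^2=o(k)$.
\end{proof}

The mean is $\E d_j^s=\E^s\Lambda_j(\theta^\top\bw/a,b)$, where
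\[
\Lambda_j(\zeta,b)=m\E\{f_j(\xi(z+a\zeta)-b)-f_j(X)\}.
\]
We expand it in the spirit of the small error approximations of \citet{chesher}. For $\gamma<0$, define
\begin{gather*}
\Phi_j(y)=\mu_j(1-\gamma y)_+^{j-1/\gamma},\qquad
R_j(y)=\Phi_j(y)-\Phi_j(0)-\Phi_j'(0)y,\\
\Psi(y)=y^2(1-\gamma y)_+^{-1/\gamma}.
\end{gather*}
Then $\Phi_0(y)=S(-y)$, and $\Phi_j(y)=\int S(t-y)\,df_j(t)$ for $j=1,2$. The combination $\Phi_0-2\Phi_1/\mu_1+\Phi_2/\mu_2$ equals $\gamma^2\Psi$, which vanishes to second order at zero. Hence
\begin{equation}\label{eq:square}
R_0-2R_1/\mu_1+R_2/\mu_2=\gamma^2\Psi\ge0 .
\end{equation}
This sign is the reason why Theorem~\ref{thm:iid} iii) needs no assumption on the other components. Note also that $|R_j(y)|\le C\Psi(|y|)$.

\begin{lemma}\label{lem:mean}
Let Assumptions~\ref{as:marg} and~\ref{as:iid} hold, and let $\zeta=\zeta_n$ and $b=b_n$ be deterministic.
\begin{itemize}
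\item[i)] If $\gamma>0$ and $\zeta\to0$, then, for a constant $A\ne0$ not depending on $j$ or $x$,
\[
\Lambda_j(\zeta,0)=A\zeta^\kappa j!\,(1+\kappa\gamma)^{-j}+o(|\zeta|^\kappa+1/v).
\]
\item[ii)] If $\gamma<0$, there are $\alpha_{nj}\to\Phi_j'(0)$ such that, whenever $\zeta=O(1)$ and $b\to0$,
\[
\Lambda_j(\zeta,b)=\sum_\pm\pi_\pm\{\alpha_{nj}\cdot(\pm\zeta-b)+R_j(\pm\zeta-b)\}+o(\zeta^2+b^2+1/v).
\]
\end{itemize}
\end{lemma}

\begin{proof}
With $t_y=ue^{q(y+b)}$,
\begin{equation}\label{eq:rep}
\E f_j(\xi(z+a\zeta)-b)=\sum_\pm\int\PP(\pm z>t_y\mp a\zeta)\,df_j(y).
\end{equation}
If $\zeta,b\to0$, all levels in this formula exceed $ue^{-q}$. Assumption~\ref{as:iid}c) then gives
\begin{equation}\label{eq:bal}
\Lambda_j(\zeta,b)=\sum_\pm\pi_\pm\int m\{\Fb(t_y\mp a\zeta)-\Fb(ue^{qy})\}\,df_j(y)+o(1/v).
\end{equation}

i) Put $h=\gamma\zeta$. We claim that $m\Fb(ut)$ may be replaced by $t^{-1/\gamma}$ in \eqref{eq:bal}, at the cost $o(|h|^\kappa+1/v)$. For $j=0$ this is Assumption~\ref{as:marg}.

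For $j=1,2$, let $\nu_n$ and $\nu$ be the measures on $(1/2,\infty)$ with these two tail functions, so that $\nu_n\to\nu$ weakly. Let $\phi(t)=f_j(\gamma^{-1}\log t)$. The sum in \eqref{eq:bal} is the $\nu_n$-integral of $\sum_\pm\pi_\pm\phi(t\pm h)-\phi(t)$. If $\kappa=1$, this integrand divided by $h$ is bounded and converges locally uniformly away from $t=1$, which proves the claim. If $\kappa=2$, write $\phi$ as a multiple of $(t-1)_+$ plus a function with a Lipschitz derivative. For the latter function the same argument works with $h^2$ in place of $h$. The former contributes a multiple of $(|h|-|t-1|)_+$, whose $(\nu_n-\nu)$-integral is $o(1/v)$ by Assumption~\ref{as:marg}. This proves the claim.

Uniformly in $t\ge1/2$, and with a constant $A\ne0$,
\[
\sum_\pm\pi_\pm(t\mp h)^{-1/\gamma}-t^{-1/\gamma}=A\zeta^\kappa t^{-1/\gamma-\kappa}\{1+o(1)\}.
\]
Put $t=e^{\gamma y}$ and integrate with respect to $df_j(y)$.

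ii) We may assume that $\zeta$ converges. If the limit is non-zero, the assertion concerns only the limit of $\Lambda_j$. It follows from \eqref{eq:rep}, because $m\PP(\pm z>u+ay)\to\pi_\pm S(y)$ and these functions vanish for $y>C$.

Now let $\zeta\to0$. Only bounded $y$ matter in \eqref{eq:bal}. For these,
\[
\xi(t_y\mp a\zeta)=y-(\pm\zeta-b)+O(q|\zeta|),\qquad q|\zeta|=o(1/v).
\]
By monotonicity it suffices to expand $\int\{S_n(y-h)-S_n(y)\}\,df_j(y)$ for $h\to0$. For $j=0,1,2$ this equals, respectively,
\[
S_n(x/v-h)-S_n(x/v),\qquad \int_{-h}^0S_n,\qquad 2h\int_0^\infty S_n+2\int_{-h}^0(y+h)S_n(y)\,dy .
\]
By Assumption~\ref{as:marg}, each is $\alpha_{nj}h+R_j(h)+o(h^2+1/v)$. The coefficients are $\alpha_{n0}=-S'(x/v)$, $\alpha_{n1}=1$ and $\alpha_{n2}=2\int_0^\infty S_n$.
\end{proof}

\subsection{Convergence of the Hill and moment estimators}

By \eqref{eq:model},
\[
\hat z_{i1}/(1+\hat{\mathbf{H}}_{11})=z_i+\hat\theta^\top\bw_i,\qquad \hat\theta=O_p(1/c).
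\]
By scale invariance we may work with this sample. For sufficiency, tightness allows us to assume that $\|\hat\theta\|_\infty\le M/c$ for a fixed $M$. Then $\hat\theta\in\Theta$ for the error bound $\varepsilon=MV/c$. Conversely, every deterministic $\theta=O(1/c)$ arises from an admissible first step. In the necessity proofs we construct $\theta$ along a subsequence and set it to zero elsewhere.

\begin{proof}[Proof of Theorem~\ref{thm:dep}]
Apply Lemma~\ref{lem:bracket} with $\varepsilon=MV/c$, and then Lemma~\ref{lem:lin} i) with $\delta_j=0$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:iid} i)]
If $v=o(cu)$, we take $\kappa=1$ throughout this proof; Lemma~\ref{lem:mean} is then not needed.

Let $w$ be $V$ or one of the $|w_\ell|$. Let $s\ge u$ satisfy $v=o(s^\kappa)$ and $mv\PP(w>s)=O(1)$. Take $\varepsilon=uw/s$, and let small mean $\varepsilon_i\le\eta u$, where $\eta=\eta_n\to0$. Lemma~\ref{lem:rv} i) gives $v\E\min(1,w/s)^\kappa\to0$. Consequently, for any random $\theta\in\Theta$,
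\begin{equation}\label{eq:small}
d_j^s=o_p(1/v),\qquad j=0,1,2 .
\end{equation}
For $\kappa=1$ this follows from \eqref{eq:heavy} and Lemma~\ref{lem:bracket}, applied to the sample in which only the small indices are perturbed. For $\kappa=2$ it follows from Lemmas~\ref{lem:fluct} and~\ref{lem:mean} i).

\emph{Sufficiency.} Take $w=V$ and $s=cu/M$. Since $(\hat X_i)_+\le(X_i)_++D(\varepsilon_i)$,
\[
v\E|d_j^l|\le Cmv\,\E[\log^2(3+V/s);V>\eta s].
\]
For fixed $\eta$ this tends to zero, by Lemma~\ref{lem:rv} ii) and \eqref{eq:pos}. When $\gamma_*=0$, we use here that $s\ge u=m^{\gamma+o(1)}$, so that $mvs^{-r}\le vs^{-2}$ for large $r$. Let $\eta\to0$ slowly, and apply \eqref{eq:small} and Lemma~\ref{lem:lin} i).

\emph{Necessity.} Suppose that \eqref{eq:pos} fails. We construct a first step for which, along a subsequence,
\begin{equation}\label{eq:lim}
vd_j\to_p\tau' j!\,\varrho^j,\qquad j=0,1,2,
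\end{equation}
with $\tau'\ne0$ and $\varrho\ne1$. By Lemma~\ref{lem:lin} i), the scaled differences then converge to
\begin{equation}\label{eq:bias}
\tau'\gamma(\varrho-1)\quad\text{for }\hat\gamma_H,\qquad
\tau'(\varrho-1)(\varrho-1+\gamma)\quad\text{for }\hat\gamma_M .
\end{equation}

Suppose first that $v\ge\tau(cu)^\kappa$ along a subsequence, for some $\tau>0$. The shift $\hat y_i=z_i+u(\tau/v)^{1/\kappa}$ is then admissible. Lemmas~\ref{lem:fluct} and~\ref{lem:mean} i) give \eqref{eq:lim} with $\varrho=1/(1+\kappa\gamma)$. The second limit in \eqref{eq:bias} vanishes only if $\kappa=2$ and $\gamma=1/2$.

Suppose next that only the first half of \eqref{eq:pos} fails. By the moment bound used above, $\gamma_*>0$. So there are $\tau>0$ and $\ell$ with $\gamma_\ell=\gamma_*$ such that $mv\PP(|w_\ell|>cu)\ge2\tau$ along a subsequence. Choose $s\ge cu$ with $mv\PP(|w_\ell|>s)\to\tau$, and put $\hat y_i=z_i+uz_{i\ell}/s$.

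Fix $\eta\in(0,1)$. An index is large with probability asymptotic to $\tau\eta^{-1/\gamma_*}/(mv)$. Given that it is large, $|\hat y_i|/u$ converges weakly to the law with tail $(y/\eta)^{-1/\gamma_*}$, $y\ge\eta$, because $z_i/u\to_p0$. The conditional moments of $(\hat X_i)_+$ are bounded, by Potter's bounds, and $\E f_j(X)\to0$. Therefore
\[
v\E d_j^l\to\tau j!\,(\gamma_*/\gamma)^j,\qquad \operatorname{Var}(vd_j^l)=O(v/k)\to0 .
\]
Letting $\eta\to0$ slowly and using \eqref{eq:small}, we obtain \eqref{eq:lim} with $\varrho=\gamma_*/\gamma$.

The second limit in \eqref{eq:bias} now vanishes only if $\gamma_*=\gamma-\gamma^2$. This cannot happen when $v=o(cu)$. Indeed, we would have $\gamma(1/\gamma_*-1)>1$, so for small $\epsilon>0$
\[
mv\PP(V>cu)\le\frac v{cu}\,m\,u^{1-1/\gamma_*+\epsilon}\to0,
\]
and the first half of \eqref{eq:pos} would hold.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:iid} ii)]
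Fix $r>1/\gamma_*$. We first show that
\begin{equation}\label{eq:rapid}
\Fb(u(1-y))\le C(y^r+1/m),\qquad 0\le y\le1 .
\end{equation}
The function $1-U(t)/U(2t)\sim(\log2)\,a(t)/U(t)$ is slowly varying, so it is at least $t^{-1/r}$ for $t\ge t_0$. Let $P$ be the left side of \eqref{eq:rapid}, and let $t=\max(t_0,2/P)$. Then $U(t)>u(1-y)$ and $P\le C/t$. If $2t>m$, we are done. Otherwise $y>1-U(t)/U(2t)\ge t^{-1/r}$, so $P\le Cy^r$.

Put $\rho=\min\{1,v/(kq^2)\}$. Then \eqref{eq:zero} reads $n\rho\PP(V>cu)\to0$, and $\rho k/v\to\infty$. By \eqref{eq:rapid}, for $j=1,2$,
\begin{equation}\label{eq:gumbel}
\Delta_j(uy)\le Cvq^{-2}\min(1,y)+Cn\rho\big\{y^r\one\{y\le1\}+\log^2(3+y)\one\{y>1\}\big\}.
\end{equation}
Let $w\ge0$ have a regularly varying tail of index $-1/\gamma_*$, and let $n\rho\PP(w>s)=O(1)$. Then $\PP(w>s)=O(1/m)$, so $s$ is at least a positive power of $m$. Hence $\E\min(1,w/s)$ is at most a negative power of $m$. On the other hand, $vq^{-2}=O(q^{-3})=m^{o(1)}$. Karamata's theorem and \eqref{eq:gumbel} now give, for each fixed $\eta\in(0,\infty]$,
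\begin{equation}\label{eq:kar}
\E[\Delta_j(2uw/s);w\le\eta s]\le C\min(1,\eta)^{r-1/\gamma_*}\,n\rho\PP(w>s)+o(1),
\end{equation}
where $C$ does not depend on $\eta$. Sufficiency follows from Theorem~\ref{thm:dep} on taking $w=V$, $s=cu/M$ and $\eta=\infty$.

If \eqref{eq:zero} fails, choose $\ell$ with $\gamma_\ell=\gamma_*$ and $s\ge cu$ such that $n\rho\PP(|w_\ell|>s)\to\tau\in(0,\infty)$ along a subsequence. Put $\hat y_i=z_i+uz_{i\ell}/s$. Let small mean $|z_{i\ell}|\le\eta s$, with $\eta\to0$ slowly. Then $d_j^s=o_p(1/v)$ by \eqref{eq:kar} and Lemma~\ref{lem:bracket}.

The number $J$ of large indices has mean $o(k/v)$, because $1/\rho=o(k/v)$. By independence, their original values contribute $o_p(1/v)$ to each $d_j$. Thus Lemma~\ref{lem:lin} ii) applies with $\delta_j=0$ and
\begin{equation}\label{eq:omega}
\omega_j=\frac1k\sum_{i\text{ large}}(\hat X_i)_+^j,\qquad j=1,2,
\end{equation}
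since $\omega_1^2\le(J/k)\,\omega_2$ by the Cauchy--Schwarz inequality. Finally,
\[
v\omega_2\ge\sum_iY_i,\qquad Y_i=\frac v{kq^2}\one\{|z_{i\ell}|>4s,\ |z_i|\le u\},
\]
and $n\E\min(1,Y_1)\to4^{-1/\gamma_*}\tau$. By the converse of \eqref{eq:sum}, $v\omega_2$ does not tend to zero in probability. So the first step is not negligible.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:iid} iii)]
We have
\begin{equation}\label{eq:dbl}
\Delta_2(2y)\le C\Delta_2(y)\quad(y\ge0),\qquad
\Delta_2(ay)\sim v\Psi(y)\quad\text{uniformly in }0<y\le K,
\end{equation}
for each fixed $K$. The first relation holds because $D$ is concave and $\Fb(U(\infty)-t)$ is monotone, bounded and regularly varying as $t\downarrow0$. The second holds because $m\Fb(u-ay)\to S(-y)$ and $q\to0$.

\emph{An expansion.} Let $\varepsilon$ be an error bound with $\E\Delta_2(\varepsilon)=O(1)$. By \eqref{eq:dbl}, $v\E\min(1,\varepsilon/a)^2=O(1)$, so $\varepsilon/a\to_p0$. Let small mean $\varepsilon_i\le Ka$. We let $K\to\infty$ so slowly that \eqref{eq:dbl}, Lemma~\ref{lem:fluct} and Lemma~\ref{lem:mean} ii) remain valid uniformly over $|\zeta|\le K$ and $|b|\le v^{-1/4}$, and that $qK\to0$ and $vK^2/k\to0$.

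For $\theta\in\Theta$ put
\[
\zeta=\theta^\top\bw/a,\qquad
b=(\pi_+-\pi_-)\,\E(\zeta\mid\varepsilon\le Ka),\qquad
\hat X_i=\xi(z_i+\theta^\top\bw_i)-b .
\]
Subtracting $b$ only rescales the sample, so it does not change the estimator. By Jensen's inequality, $b^2\le C\E\Delta_2(\varepsilon)/v$. This choice of $b$ cancels the linear terms in Lemma~\ref{lem:mean} ii). Hence, uniformly in $\theta\in\Theta$,
\[
d_j^s=\delta_j+o_p(1/v),\qquad
\delta_j=\sum_\pm\pi_\pm\E^sR_j(\pm\zeta-b),\qquad
|\delta_j|\le C\E\Delta_2(\varepsilon)/v .
\]
A large index contributes to $d_j$ only if $|z_i|>u-2\varepsilon_i$. The number $J$ of such indices satisfies
\[
\frac vk\E J\le CK^{-2}\E\Delta_2(2\varepsilon)\to0 .
\]
Since $X_i\le C$, the hypotheses of Lemma~\ref{lem:lin} hold with these $\delta_j$ and with $\omega_j$ as in \eqref{eq:omega}. By \eqref{eq:square},
\begin{equation}\label{eq:LM}
L_M=B\gamma^2\sum_\pm\pi_\pm\E^s\Psi(\pm\zeta-b).
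\end{equation}

\emph{Sufficiency.} Take $\varepsilon=MV/c$. By \eqref{eq:neg} and \eqref{eq:dbl}, $\E\Delta_2(2\varepsilon)\to0$. So $\delta_j=o(1/v)$ uniformly in $\theta$. For large indices, $(\hat X_i)_+\le CD(\varepsilon_i)\one\{|z_i|>u-2\varepsilon_i\}$. By \eqref{eq:sum}, $\omega_2=o_p(1/v)$, and then also $\omega_1=o_p(1/v)$. Lemma~\ref{lem:lin} i) applies.

\emph{Necessity.} Let $\bar w_\ell$ be $w_\ell$ minus a median. By \eqref{eq:dbl} and non-degeneracy,
\[
\E\Delta_2(V/c)\le C\Delta_2(1/c)+C\sum_\ell\E\Delta_2(|\bar w_\ell|/c)\le C\sum_\ell\E\Delta_2(|\bar w_\ell|/c).
\]
If \eqref{eq:neg} fails, there are therefore $w=\bar w_\ell$ and $\tau>0$ with $\E\Delta_2(|w|/c)>\tau$ along a subsequence. For fixed $n$, $\E\Delta_2(t|w|)\to0$ as $t\downarrow0$. By repeated halving and \eqref{eq:dbl}, we find $t=t_n\le1/c$ such that
\[
\tau/C\le\E\Delta_2(t|w|)\le\tau .
\]
Change the signs of $z$ and $w$ if necessary, and pass to a further subsequence. We may then assume that $\pi_+\ge1/2$ and $\E\Delta_2(tw_+)\ge\tau/C$. Apply the expansion to the admissible perturbation $z+tw$, with $\varepsilon=t|w|$ and $\zeta=tw/a$.

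Consider the small indices. Since $\zeta$ has median zero and $\zeta\to_p0$, we have $\E^s\Psi(\zeta-b)\ge b^2/C$. Treating $\zeta\ge2|b|$ and $\zeta<2|b|$ separately gives $\Psi(\zeta_+)\le C\{\Psi(\zeta-b)+b^2\}$. Thus \eqref{eq:LM} and \eqref{eq:dbl} yield
\[
vL_M\ge C^{-1}\E^s\Delta_2(tw_+).
\]

Consider the large indices. If $w>0$ and $z>u-tw/2$, then $\hat X\ge D(tw/2)-|b|\ge D(tw)/3$. Also $\PP(z>y)\ge\Fb(y)/C$ for all real $y$, because $\pi_+>0$. So $v\omega_2=\sum_iY_i$ with independent, identically distributed $Y_i\ge0$ that satisfy
\[
n\E\min(1,Y_1)\ge C^{-1}\E^l\Delta_2(tw_+).
\]

By Lemma~\ref{lem:lin} ii), negligibility would force $vL_M\to0$ and $v\omega_2\to_p0$. By the converse of \eqref{eq:sum}, this would give $\E\Delta_2(tw_+)\to0$, a contradiction.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:adj}]
Write $y_i(\lambda)=\sigma(\lambda)\{z_i+\theta(\lambda)^\top\bw_i\}$. Uniformly in $\|\lambda\|_\infty\le1/v$,
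\[
\sigma(\lambda)=1+O_p(1/c),\qquad \theta(\lambda)=(0,\lambda^\top)^\top+O_p(1/c).
\]
Put $\hat\theta=\theta(\hat\lambda)$ and $\hat X_i=\xi(z_i+\hat\theta^\top\bw_i)$. Since $v=o(c)$, we may assume that $\|\hat\theta\|_\infty\le2/v$.

The equations $\theta_2(\lambda)=\dots=\theta_p(\lambda)=0$ form a linear system whose matrix tends to the identity. Its solution is $O_p(1/c)$, so it lies in the search set with probability tending to one. Compare $\hat\lambda$ with this solution. In the notation of Lemma~\ref{lem:lin}, we obtain
\begin{equation}\label{eq:minim}
\hat T\le T+o_p(1/v).
\end{equation}

We use a dyadic peeling argument to show that \eqref{eq:minim} forces $\hat\theta$ to be small in the heavy directions. Let $U_\ell$ be the tail quantile function of $|w_\ell|$. For $0<h<n$ and $\ell\ge2$, put $s_\ell(h)=\max\{uv/2,U_\ell(n/h)\}$ and
\begin{gather*}
\mathcal{B}(h)=\{\theta:|\theta_1|\le2/v,\ |\theta_\ell|\le u/s_\ell(h)\text{ for }\ell\ge2\},\\
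\varepsilon^{(h)}=\frac2v+u\sum_{\ell\ge2}\frac{|w_\ell|}{s_\ell(h)} .
\end{gather*}
The boxes increase with $h$. They equal $[-2/v,2/v]^p$ once $h\ge h^*$, where $h^*=n\max_\ell\PP(|w_\ell|>uv/2)=o(n)$. Since $\PP(|w_\ell|>s_\ell(h))\le h/n$, Lemma~\ref{lem:rv} i) gives, uniformly in $h$,
\begin{equation}\label{eq:loss}
k\E\min(1,\varepsilon^{(h)}/u)\le o(k/v)+Ch/\sqrt m .
\end{equation}

Fix $\tau>0$ and $x\in\mathbb{R}$, and put $t=ue^{qx/v}$. Let $h$ run through those numbers $2^r\tau k/v$, $r=0,1,\ldots$, that are below $h^*$. For $\theta\in\mathcal{B}(2h)\setminus\mathcal{B}(h)$, we count the exceedances of $t$ that the perturbation destroys and creates.

An exceedance can be destroyed only if $t<|z_i|\le t+\varepsilon_i^{(2h)}$. The number of such indices is binomial. By \eqref{eq:window} and \eqref{eq:loss}, its mean is $o(h)$, uniformly in $h$.

For some $\ell$ we have $|\theta_\ell|>u/s_\ell(h)$, and then $s_\ell(h)=U_\ell(n/h)>uv/2$. This implies $\gamma_\ell>0$, since otherwise $U_\ell(n/h)\le U_\ell(mv/\tau)=o(uv)$. An exceedance is created at every index with
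\[
|z_i|\le u/2,\qquad |z_{i\ell}|>(p+2)s_\ell(h),\qquad |z_{ij}|\le uv/2\quad(j\ne1,\ell),
\]
because $|z_i+\theta^\top\bw_i|\ge3u$ there. The number of these indices is binomial too. By independence and regular variation, its mean is at least $h/C$, with $C$ not depending on $x$ or $h$.

Neither index set depends on $\theta$, except through $h$ and $\ell$. By Chebyshev's inequality, the second count exceeds the first by at least $h/(4C)$, except on an event of probability $O(1/h)$. These probabilities sum over $h$ and $\ell$ to $O(v/k)=o(1)$. So, with probability tending to one,
\[
\hat\theta\notin\mathcal{B}(\tau k/v)\quad\Longrightarrow\quad
\hat N(x/v)\ge N(x/v)+\frac{\tau}{4Cv}.
\]
Apply this on a finite grid of values of $x$, and use \eqref{eq:N} and the tightness of $W_n(0)$. It follows that $\hat T\ge T+\tau/(4Cv)-o_p(1/v)$ on the event $\hat\theta\notin\mathcal{B}(\tau k/v)$. By \eqref{eq:minim}, the probability of this event tends to zero.

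The same is true if $\tau=\tau_n\to0$ slowly. Hence $\varepsilon=\varepsilon^{(h)}$ with $h=\tau_nk/v$ bounds all the errors with probability tending to one. Write $s_\ell=s_\ell(h)$. By \eqref{eq:heavy} and \eqref{eq:loss}, for $j=1,2$,
\[
\E\Delta_j(2\varepsilon)\le o(1)+Cmv\sum_{\ell\ge2}\E\Big[\log^2\Big(3+\frac{|w_\ell|}{s_\ell}\Big);\ |w_\ell|>\frac{s_\ell}{8p}\Big].
\]
By Lemma~\ref{lem:rv} ii), the terms with $\gamma_\ell>0$ contribute $O(mvh/n)=O(\tau_n)$. The others contribute $O(mv(uv)^{-r})$ for every $r$, which is $o(1)$. Lemmas~\ref{lem:bracket} and~\ref{lem:lin} i) complete the proof.
\end{proof}

\end{document}
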